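\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A universal law for nonlocal Fisher-KPP fronts]{The high dimensional Fisher-KPP nonlocal diffusion equation: a universal law for the spreading front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the spreading front of $u_t=d(J*u-u)+f(u)$ in $\R^N$ up to a bounded error in time. Let $v$ solve the equation linearised at zero, with the same initial function. For every even kernel that is bounded away from zero near the origin, with no condition on its tail, we show that $u$ is close to $1$ wherever $v/t$ is large. Conversely, if the initial population has a sharp edge, then $u$ is close to $0$ wherever $v/t$ is small, whatever the shape of the initial range. For this converse the kernel needs either a moment weaker than any stretched exponential one, or a regular heavy tail such as $|x|^{-\beta}$. An example shows that some tail condition is necessary. Thus logarithmic shifts and rates of accelerated spreading, in every dimension, are instances of the single law $v\approx t$. The main proofs use neither travelling waves nor exponential moments. They rest on rearranging the jumps of the underlying random walk.

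\bigskip
\noindent{\bf Key words:} {\sf Nonlocal diffusion, logarithmic shift, accelerated spreading, random walk.}

\smallskip
\noindent{\bf AMS subject classification:} 35B40, 35R09, 60G51.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DN}, Du and Ni considered the Fisher-KPP equation with nonlocal diffusion in a ball $B_{h(t)}\subset\R^N$, whose radius grows at $\mu$ times the outward flux per unit area. They found sharp estimates of spreading fronts for two classes of kernels $J$. If $J$ has compact support, then $c_0t-h(t)\approx\ln t$, where $c_0$ is the spreading speed. If $J(x)\approx|x|^{-\beta}$ near infinity, then $h(t)\approx t^{1/(\beta-N)}$ for $N<\beta<N+1$, and $h(t)\approx t\ln t$ for $\beta=N+1$. Here $A\approx B$ means that $A/B$ lies between two positive constants.

As $\mu\to\infty$ their model becomes the Cauchy problem
\begin{equation}\label{eq}
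\begin{cases}
\displaystyle u_t=d\int_{\R^N}J(x-y)u(t,y)\,dy-du+f(u),& t>0,\ x\in\R^N,\\
u(0,x)=u_0(x),&x\in\R^N,
\end{cases}
\end{equation}
with $d>0$. They single out the rate of accelerated spreading of \eqref{eq} in high dimensions as a difficult question.

In this paper we show that one formula locates the front of \eqref{eq} in every dimension $N\ge1$, whether or not it accelerates. Our basic assumptions are
\begin{itemize}
\item[\bf (J):] $J\ge0$, $J(-x)=J(x)$, $\int_{\R^N}J=1$, and $J$ is bounded below by a positive constant near $0$.
\item[\bf (f):] $f$ is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, and $f(u)/u$ is nonincreasing. With $a:=f'(0)$, there is $p>2$ such that $a-f(u)/u=O(|\ln u|^{-p})$ as $u\to0$.
\end{itemize}
The initial function $u_0:\R^N\to[0,1]$ is Borel and not identically zero. It will satisfy one of the following conditions, for some $R,\delta>0$:
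\begin{itemize}
\item[\bf (U1):] $\int_{B_R(x)}u_0\ge\delta u_0(x)$ for all $x$.
\item[\bf (U2):] $\int_{B_R(x)}u_0\ge\delta$ whenever $u_0(x)>0$.
\end{itemize}
Condition {\bf(U1)} only excludes ever thinner spikes, and allows slowly decaying data. The stronger condition {\bf(U2)} says that the population has a sharp edge. It holds for compactly supported data with positive integral, and for the indicator function of any union of unit balls, bounded or not.

Let $v$ be the solution of the linear problem
\[
v_t=d(J*v-v)+av,\qquad v(0,\cdot)=u_0.
\]

\begin{theorem}[\underline{The invaded region}]\label{th1}
Suppose {\bf(J)}, {\bf(f)} and {\bf(U1)} hold. For every $\epsilon\in(0,1)$ there is $C>0$ such that, for all $t\ge0$ and $x\in\R^N$,
\[
v(t,x)\ge C(1+t)\quad\Longrightarrow\quad u(t,x)\ge1-\epsilon.
\]
\end{theorem}

We always have $u\le v$, and $v$ grows exponentially in $t$ (Lemma \ref{growth}). Hence, however heavy or irregular the tail of $J$ is, the front follows the level set $\{v=1\}$ with a delay of at most $O(\ln t)$ in time.

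The factor $1+t$ is exact under either of the following tail conditions:
\begin{itemize}
\item[\bf (T1):] $\int_{\R^N}J(x)\exp\big([\ln(1+|x|)]^q\big)dx<\infty$ for some $q>2$.
\item[\bf (T2):] $J(x)\approx j(x):=e^{-G(|x|)}$ for large $|x|$, where $G\in C^1([0,\infty))$ is nondecreasing, $\lim_{r\to\infty}rG'(r)/G(r)=0$ and $\liminf_{r\to\infty}G(r)/\ln r>N$.
\end{itemize}
Condition {\bf(T1)} asks for no radial symmetry, monotonicity or regularity. It holds for every kernel that is $O(e^{-|x|^\alpha})$ at infinity for some $\alpha>0$. Condition {\bf(T2)} covers $J\approx|x|^{-\beta}$ for every $\beta>N$, as well as lognormal kernels.

\begin{theorem}[\underline{Location of the front}]\label{th2}
Suppose {\bf(J)}, {\bf(f)} and {\bf(U2)} hold, together with {\bf(T1)} or {\bf(T2)}. For every $\epsilon\in(0,1)$ there is $C>0$ such that, for all $t\ge0$ and $x\in\R^N$,
\[
v(t,x)\le C^{-1}(1+t)\quad\Longrightarrow\quad u(t,x)\le\epsilon.
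\]
Consequently $v(t,x)\approx1+t$ on the set $\{\epsilon<u(t,x)<1-\epsilon\}$.
\end{theorem}

In both theorems, $C$ depends on $u_0$ only through $R$ and $\delta$. The geometry of the initial range therefore enters only through $v$, and explicit rates follow from linear estimates. We say that \emph{the front reaches $x$ at time $T(x)+O(1)$} if for every $\epsilon\in(0,1)$ there is $C$, independent of $x$, such that $u(t,x)\le\epsilon$ for $0\le t\le T(x)-C$ and $u(t,x)\ge1-\epsilon$ for $t\ge T(x)+C$.

\begin{theorem}[\underline{Rates of spreading}]\label{th3}
Suppose {\bf(J)}, {\bf(f)} and {\bf(U2)} hold. The front reaches $x$ at time $T(x)+O(1)$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] {\bf(T2)} holds, and $T(x)=-a^{-1}\ln\big[(j*u_0)(x)\big]$.
\item[\rm(ii)] $u_0$ has compact support, $J(y)\approx e^{-|y|^\alpha}$ for large $|y|$ with $0<\alpha\le4/5$, $|x|\gg1$, and
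\[
T(x)=\frac{|x|^\alpha}{a}-\frac{\alpha^2d\,m_2}{2a^2}|x|^{3\alpha-2},\qquad m_2:=\int_{\R^N}\Big(y\cdot\frac x{|x|}\Big)^2J(y)\,dy.
\]
\item[\rm(iii)] $u_0$ has compact support, {\bf(T1)} holds, and $\lambda\in\R^N$ satisfies $\int|y|^2e^{\lambda\cdot y}J(y)dy<\infty$ and
\[
\lambda\cdot c_*=a+d\int(e^{\lambda\cdot y}-1)J(y)\,dy,\qquad\text{where } c_*:=d\int ye^{\lambda\cdot y}J(y)\,dy.
\]
Here $x=rc_*$ with $r\gg1$, and $T(x)=r+\dfrac{N+2}{2\lambda\cdot c_*}\ln r$.
\end{itemize}
\end{theorem}

For example, if $J\approx|x|^{-\beta}$ with $\beta>N$ and $u_0$ has compact support, the front lies at $|x|\approx e^{at/\beta}$. Our last result shows that Theorem \ref{th2}, unlike Theorem \ref{th1}, cannot hold for all kernels.

\begin{theorem}[\underline{Need for a tail condition}]\label{th4}
Let $N=d=1$, $f(u)=\min\{u,1-u\}$ and $u_0=\one_{[-1,1]}$. Let $\psi\ge1$ be nondecreasing, with $\psi(r)=r^{o(1)}$ as $r\to\infty$. There is a kernel satisfying {\bf(J)}, nonincreasing in $|x|$, such that $\int\psi(|x|)J(x)dx<\infty$ and
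\[
\inf\Big\{\frac{v(t,x)}{1+t}:\ u(t,x)\ge\frac13\Big\}=0.
\]
\end{theorem}

This leaves open the case of irregular kernels that have a moment of positive order but do not satisfy {\bf(T1)}.

\medskip

Earlier sharp results treat one class of kernels at a time. For local diffusion, the logarithmic shift is due to Bramson \cite{Br} and, for $N\ge2$, to G\"artner \cite{Gt}; general unbounded initial supports were studied by Hamel and Rossi \cite{HR}. For \eqref{eq} with a compactly supported kernel, the shift was obtained by Graham \cite{Gr} when $N=1$, and by Roquejoffre and Zhang \cite{RZ} in $\R^N$ for smooth kernels. The latter reach precision $o(1)$, which we do not attempt. Part (iii) of Theorem \ref{th3} agrees with these results, and with the first passage times of branching random walks in \cite{BZ}.

For heavy tails, acceleration was proved by Garnier \cite{Ga} and refined in \cite{BGHP}. In $\R^N$, the front was located with an error $o(t)$ in time in \cite{FKT}, under regularity assumptions on the tail. Bounded errors are known for fractional diffusion \cite{CCR} and for $J\approx|x|^{-\beta}$ with $N=1$ \cite{Hu}. The change of regime at $\alpha=2/3$ in part (ii) was discovered for the maximum of a one dimensional branching random walk \cite{DGH,DG}.

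The main difficulty in Theorems \ref{th1} and \ref{th2} is that, under {\bf(J)} or {\bf(T1)} alone, there need be no travelling wave and no asymptotic formula for $v$. So there is no profile from which to build upper and lower solutions. We use instead the fact that the endpoint of a random walk depends neither on the order nor on the times of its jumps. Cyclic rearrangement is classical for real partial sums \cite{Sp}, and was applied in that form to branching random walks in \cite{AR}. Proposition \ref{cycle} is a nonlinear inequality of this type that needs no ordering of the state space. Its proof is related to the use of flows and cutsets on trees \cite{LP}. We also borrow from \cite{Br} the idea of bending a barrier by $s^\gamma$ with $\gamma<1/2$, which we carry out by moving the jump times.

\medskip

Section 2 collects elementary facts, and Section 3 proves the rearrangement inequality. Theorems \ref{th1} and \ref{th2} are proved in Sections 4 and 5 respectively, and Theorems \ref{th3} and \ref{th4} in Section 6.

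\section{Some basic facts on the random walk and the solution}

Replacing $(t,d,f)$ by $(at,d/a,f/a)$, we assume from now on that $a=1$. Conditions {\bf(J)}, {\bf(f)} and {\bf(U1)} are always in force. The letters $c,C$ denote positive constants independent of $t$ and $x$.

Problem \eqref{eq} is an ordinary differential equation in the space of bounded Borel functions. It has a unique solution, with values in $[0,1]$, and the usual comparison principle holds for bounded upper and lower solutions that are locally Lipschitz in $t$.

Let $X_t$ be the right-continuous random walk from $0$ that jumps at rate $d$, with independent jumps of density $J$. Write $P_t\phi(x)=\E\phi(x+X_t)$, and let $\cN(I)$ be the number of jumps in a time interval $I$. Then
\[
v=e^tP_tu_0,\qquad P_tu_0\le u\le v,\qquad u(t+h,x)\ge e^{-dh}u(t,x).
\]

\begin{lemma}
Let $K=4+4d$ and let $\phi\ge0$ be Borel. For each $r>0$ there is $c_r>0$ such that
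\begin{equation}\label{pos}
P_1\phi(x+y)\ge c_r\int_{B_r(x)}\phi\qquad\text{for }|y|\le r.
\end{equation}
Moreover, for $t>0$ and $0\le h\le t/2$,
\begin{gather}
\PP(|X_t|<1)\ge ce^{-t/2},\label{ret}\\
\PP(\cN(0,t]>Kt/2)\le e^{-2t},\qquad \E[\phi(X_t);\,\cN(0,t]\le Kt]\le e^{2Kh}\,\E\phi(X_{t-h}).\label{poi}
\end{gather}
\end{lemma}

\begin{proof}
By {\bf(J)}, some convolution power of $J$ has a positive lower bound on $B_{2r}$. This gives \eqref{pos}.

Choose $r$ with $d\int_{|y|>r}J\le1/4$, and let $X'$ be the walk with all jumps longer than $r$ deleted. Then $\PP(|X_t|<1)\ge e^{-t/4}\PP(|X'_t|<1)$. As $J$ is even, $X'_t$ has the law of the difference of two independent copies of $X'_{t/2}$. By Chebyshev's inequality, half the mass of $X'_{t/2}$ is carried by $C(1+t)^{N/2}$ disjoint cubes of diameter less than $1$. The Cauchy--Schwarz inequality gives $\PP(|X'_t|<1)\ge c(1+t)^{-N/2}$, and \eqref{ret} follows.

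The first part of \eqref{poi} follows from $\E e^{\cN(0,t]}\le e^{2dt}$. For the second, the ratio of the probabilities of $n\le Kt$ jumps in times $t$ and $t-h$ is at most $(t/(t-h))^{Kt}\le e^{2Kh}$.
\end{proof}

\begin{lemma}\label{growth}
{\rm(a)} There are $\kappa,c_1,\eta_*\in(0,1)$, depending on $u_0$ only through $R$ and $\delta$, such that for all $t,h\ge0$ and $x\in\R^N$,
\[
u(t+h,x)\ge\min\{c_1e^{\kappa h}u(t,x),\eta_*\},\qquad v(t+h,x)\ge c_1e^{\kappa h}v(t,x).
\]
{\rm(b)} For $\eta,\epsilon\in(0,1)$ there is $H$ such that $u(t,x)\ge\eta$ implies $u(t+h,x)\ge1-\epsilon$ for all $h\ge H$.
\end{lemma}

\begin{proof}
(a) By \eqref{pos} and {\bf(U1)}, there is $c_2\in(0,1)$ with $u(1,\cdot+y)\ge c_2u_0$ for $|y|\le1$. Since $c_2u$ is a lower solution,
\begin{equation}\label{har}
u(t+1,\cdot)\ge c_2u(t,x)\one_{B_1(x)}.
\end{equation}
Choose $\theta\in(0,1)$ with $f(u)\ge3u/4$ on $[0,\theta]$. By \eqref{ret} there is $L$ with $c_2e^{3L/4}\PP(|X_L|<1)\ge2$. For $0\le b\le\theta e^{-L}$, the function $be^{3s/4}P_s\one_{B_1(x)}$ is a lower solution for $s\in[0,L]$. Hence
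\[
u(t+1+L,x)\ge2\min\{u(t,x),\theta e^{-L}\}.
\]
We iterate this and use $u(t+h,x)\ge e^{-dh}u(t,x)$ for the remaining time $h<1+L$. The same argument applies to $v$, without the minimum.

(b) Let $w$ solve \eqref{eq} with initial function $c_2\eta\one_{B_1}$. By \eqref{har}, it suffices to show that $w(t,0)\to1$. Since $w(1,\cdot)>0$ everywhere, part (a) gives $m:=\inf_y\liminf_{t\to\infty}w(t,y)>0$. Take $\Lambda>d$ such that $(\Lambda-d)w+f(w)$ is nondecreasing in $w$. Fatou's lemma, applied to
\[
w(t,y)=e^{-\Lambda t}w(0,y)+\int_0^te^{-\Lambda s}\big[dJ*w+(\Lambda-d)w+f(w)\big](t-s,y)\,ds,
\]
yields $\Lambda m\ge\Lambda m+f(m)$. So $m=1$.
\end{proof}

In particular, $\hat v(t,x):=v(t,x)/(1+t)$ satisfies
\begin{equation}\label{ratio}
\hat v(t+h,x)\ge ce^{\kappa h/2}\hat v(t,x)\qquad\text{for }t,h\ge0.
\end{equation}

We next introduce an auxiliary solution. The function $g(u):=\min\{u,1-u\}$ satisfies {\bf(f)}. Decrease $\kappa,c_1,\eta_*$ so that Lemma \ref{growth} holds for $g$ as well, and put $\eta_0:=\min\{\eta_*/2,1/(4e)\}$. Let $U$ solve
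\[
U_t=d(J*U-U)+g(U),\qquad U(0,\cdot)=\eta_0u_0.
\]
Since $\eta_0u$ is a lower solution,
\begin{equation}\label{uU}
\eta_0u\le U\le\eta_0v.
\end{equation}
The function $\eta_0u_0$ satisfies {\bf(U1)} with the same constants as $u_0$. Hence Lemma \ref{growth}(a) gives
\begin{align}
U(t-h,x)&\le c_1^{-1}e^{-\kappa h}U(t,x)&&\text{if }U(t,x)\le\eta_0\text{ and }0\le h\le t,\label{back}\\
U(t+h,\cdot)&\ge U(t,\cdot)&&\text{if }c_1e^{\kappa h}\ge1.\label{mono}
\end{align}
For \eqref{mono}, we apply the lemma at $t=0$ and then the comparison principle.

Finally we recall the Feynman--Kac formula. Put $k_f(u)=1-f(u)/u$ and $k_f(0)=0$. This function is nondecreasing, and $0\le k_f(u)\le C(1+|\ln u|)^{-p}$. For fixed $(t,x)$, the process
\begin{equation}\label{FK}
\exp\Big(\int_0^s\big[1-k_f(u(t-r,x+X_r))\big]dr\Big)\,u(t-s,x+X_s),\qquad0\le s\le t,
\end{equation}
is a bounded martingale. The same holds with $(g,U)$ in place of $(f,u)$.

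\section{A rearrangement inequality}

The factor $1+t$ in Theorem \ref{th1} comes from the following inequality, which holds for an arbitrary dispersal measure.

\begin{proposition}\label{cycle}
Let $m$ be a finite Borel measure on $\R^N$, and set $M\phi(x)=\int\phi(x+y)\,m(dy)$. Let $W_0:\R^N\to[0,1]$ be Borel, and define $W_{i+1}=\min\{1,MW_i\}$. Then for every $n\ge0$,
\[
W_n\ge\frac{M^nW_0}{n+1+M^nW_0}.
\]
\end{proposition}

\begin{proof}
Fix $n$ and $x$. We may assume $\epsilon:=W_n(x)<1$, and we must show that
\[
(1-\epsilon)M^nW_0(x)\le(n+1)\epsilon.
\]
A \emph{word} is a sequence $w=(y_1,\dots,y_i)$ of points of $\R^N$, of length $|w|=i\in\{0,\dots,n\}$. Words of length $i$ carry the measure $m^{\otimes i}$, and the empty word has mass $1$. We denote the sum of these measures again by $m$, and concatenation by juxtaposition. Put
\[
W(w):=W_{n-|w|}(x+y_1+\dots+y_i).
\]
This does not depend on the order of the letters, and
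\begin{equation}\label{rec}
W(w)=\min\Big\{1,\int_{\R^N}W(wy)\,m(dy)\Big\}\qquad\text{for }|w|<n.
\end{equation}

{\bf Step 1.} Free and stopped words.

Call $w$ \emph{free} if $W<1$ on all its prefixes, including $w$ itself. Call $w$ \emph{stopped} if $W(w)=1$ and all its proper prefixes are free. The empty word is free. A word has at most one stopped prefix, and it is free exactly when it has none.

Let $F_i$ and $\Pi_i$ be the sets of free and of stopped words of length $i$, and let $\Pi=\bigcup_i\Pi_i$. By \eqref{rec},
\[
\int_{F_i}W\,dm=\int_{F_{i+1}}W\,dm+m(\Pi_{i+1})\qquad\text{for }i<n.
\]
Therefore
\begin{equation}\label{mass}
\int_{F_i}W\,dm\le\epsilon\quad(0\le i\le n),\qquad m(\Pi)\le\epsilon.
\end{equation}
The same computation, started from a free word $r$, gives $m\{z:rz\in\Pi\}\le W(r)\le1$.

{\bf Step 2.} Factorisation.

Let $\Pi^*$ be the set of words that are concatenations of stopped words, including the empty word. By \eqref{mass}, $m(\Pi^*)\le(1-\epsilon)^{-1}$. Removing stopped prefixes one after another, we write every word uniquely as $w=br$, with $b\in\Pi^*$ and $r$ free.

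If $wz\in\Pi^*$, then $rz\in\Pi^*$. So either $r$ is empty and $z\in\Pi^*$, or $z=z'b'$ with $rz'\in\Pi$ and $b'\in\Pi^*$. In both cases,
\begin{equation}\label{compl}
m\{z:wz\in\Pi^*\}\le(1-\epsilon)^{-1}.
\end{equation}

{\bf Step 3.} We move the free factor to the front.

For a free word $r$ and a word $w$ with $|r|+|w|\le n$, define
\[
V_r(w):=(1-\epsilon)\int_{|z|=n-|r|-|w|}\one_{\Pi^*}(wz)\,W(rwz)\,m(dz).
\]
By \eqref{compl}, $V_r\le1$. If $|r|+|w|=n$, then $V_r(w)\le W(rw)$. Otherwise $V_r(w)=\int_{\R^N}V_r(wy)\,m(dy)$. By \eqref{rec} and downward induction on $|w|$, we obtain $V_r(w)\le W(rw)$ for all $w$. In particular $V_r(\emptyset)\le W(r)$.

Now factorise each word of length $n$ as $br$, and use $W(br)=W(rb)$. With \eqref{mass} this gives
\[
(1-\epsilon)M^nW_0(x)=\sum_{i=0}^n\int_{F_i}V_r(\emptyset)\,m(dr)\le\sum_{i=0}^n\int_{F_i}W\,dm\le(n+1)\epsilon.\qedhere
\]
\end{proof}

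\begin{corollary}\label{cor}
Let $w$ be any $[0,1]$-valued solution of $w_t=d(J*w-w)+g(w)$, and let $V=e^tP_tw(0,\cdot)$. Then
\[
w\ge\frac1{2e}\cdot\frac V{t+2+V}.
\]
In particular, $V(t,x)\le4e(t+2)w(t,x)$ whenever $w(t,x)\le1/(4e)$.
\end{corollary}

\begin{proof}
For $t>0$ take $n=\lceil t\rceil$, $h=t/n$, $M=e^hP_h$ and $W_0=w(0,\cdot)$. The linear solution starting from $W_i/(2e)$ does not exceed $1/2$ up to time $h$, so it also solves the nonlinear equation. By induction, $w(ih,\cdot)\ge W_i/(2e)$, and Proposition \ref{cycle} gives the first claim. If $w\le1/(4e)$, the first claim forces $V\le t+2$, and the second follows.
\end{proof}

\section{The invaded region}

Corollary \ref{cor} shows that $U$ is bounded below where $v\ge1+t$. To pass from $U$ to $u$, we examine the paths that contribute to $U$.

Fix $\gamma\in(1/p,1/2)$, with also $\gamma>1/q$ when {\bf(T1)} is assumed. Fix $\vartheta\in(1/2,1-\gamma)$, and put
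\[
\sigma(s):=(1+s)^\gamma-1.
\]
In Subsections 4.1 and 4.2 we fix $\eta\in(0,\eta_0]$ and consider a point $(t,x)$ with
\begin{equation}\label{point}
U(t,x)=\eta,\qquad t\ge t_0,
\end{equation}
where $t_0$ is large. All constants, including $t_0$, may depend on $\eta$. Write
\[
Y_s=x+X_s,\qquad Z_s=\exp\Big(\int_0^s\big[1-k_g(U(t-r,Y_r))\big]dr\Big)\le e^s,
\]
and define two measures on paths over $[0,t]$ by
\[
\bQ(A)=\E[Z_tU(0,Y_t);A],\qquad \bV(A)=e^t\,\E[U(0,Y_t);A].
\]
Then $\bQ\le\bV$, and their total masses are $\eta$ and $\eta_0v(t,x)$. By \eqref{FK}, if $\tau\le t$ is a stopping time and $A$ is determined by the path up to time $\tau$, then
\begin{equation}\label{stop}
\bQ(A)=\E[Z_\tau U(t-\tau,Y_\tau);A].
\end{equation}

\subsection{Typical paths}

\begin{lemma}\label{typ}
There are constants $\ell$ and $C_1$ such that $\bQ(\cA)\ge\eta/2$, where $\cA$ is the set of paths satisfying
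\begin{equation}\label{A1}
U(t-s-\ell,Y_s)<\eta_0\qquad\text{for }0\le s\le t-\ell,
\end{equation}
and, for $0\le s\le t/2$,
\begin{equation}\label{A2}
\cN(0,s]+\cN(t-s,t]\le C_1(1+s),\qquad\big|\cN(0,s]-\cN(t-s,t]\big|\le C_1(1+s)^\vartheta.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that \eqref{A1} fails with mass at most $\eta/4$.

Choose $\ell$ with $c_1\eta_0e^{\kappa\ell}\ge4$. Let $\tau$ be the first time at which \eqref{A1} fails, with $\tau=t$ if there is none. Define $Z'$ like $Z$, with $t-\ell$ in place of $t$. By \eqref{mono}, $Z_s\le Z'_s$ for $s\le t-\ell$. Using \eqref{stop}, the martingale \eqref{FK} for $U$ at $(t-\ell,x)$, and \eqref{back}, we get
\[
\bQ(\tau\le t-\ell)\le\E[Z'_\tau;\tau\le t-\ell]\le\frac{\E[Z'_\tau U(t-\ell-\tau,Y_\tau);\tau\le t-\ell]}{\eta_0}\le\frac{U(t-\ell,x)}{\eta_0}\le\frac\eta4.
\]

{\bf Step 2.} We estimate the distribution of the jump times in one interval.

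Call $I=(b,b+s]$ \emph{bad} if
\[
\cN(I)\le Ks\quad\text{and}\quad\sup_{0\le r\le s}\Big|\cN(b,b+r]-\frac rs\cN(I)\Big|>s^\vartheta.
\]
Under $\PP$, given the sequence of jumps in $I$, their times form an ordered uniform sample. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma}, the empirical distribution function of a sample of size $n$ differs from the true one by more than $z$ with probability at most $2e^{-2nz^2}$. So the conditional probability that $I$ is bad is at most
\[
\epsilon_s:=2\exp(-2s^{2\vartheta-1}/K).
\]

Let $2\ell\le s\le t$. By \eqref{stop} and Corollary \ref{cor}, applied with initial function $U(t-s,\cdot)$,
\[
\bQ\big((0,s]\text{ is bad}\big)\le\epsilon_se^s\,\E U(t-s,Y_s)\le4e(s+2)\epsilon_s\eta.
\]
Next, if \eqref{A1} holds, then $y=Y_{t-s}$ satisfies $U(s-\ell,y)<\eta_0$. For any such $y$, we obtain from \eqref{poi}, Corollary \ref{cor} and \eqref{mono} that
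\begin{align*}
e^s\,\E\big[U(0,y+X_s);\,(0,s]\text{ is bad}\big]&\le\epsilon_se^s\,\E\big[U(0,y+X_s);\,\cN(0,s]\le Ks\big]\\
&\le C\epsilon_se^{s-\ell}\,\E U(0,y+X_{s-\ell})\\
&\le Cs\epsilon_sU(s-\ell,y)\le Cs\epsilon_sU(s,y).
\end{align*}
Since $Z_t\le e^sZ_{t-s}$, the Markov property at time $t-s$ gives
\[
\bQ\big(\eqref{A1}\text{ holds and }(t-s,t]\text{ is bad}\big)\le Cs\epsilon_s\,\E[Z_{t-s}U(s,Y_{t-s})]=Cs\epsilon_s\eta.
\]

{\bf Step 3.} We combine the dyadic scales.

Consider the lengths $s_i=2^{-i}t$, $i\ge0$, that are at least $s_*$. We fix $s_*\ge2\ell$ so large, independently of $t$, that $2\sum_is_i^{\vartheta-1}\le K/2$ and that the bounds of Step 2 for these lengths add up to at most $\eta/8$. By \eqref{poi}, also $\bQ(\cN(0,t]>Kt/2)\le e^{-t}\le\eta/8$. Hence, on a set of mass at least $\eta/2$, condition \eqref{A1} holds, $\cN(0,t]\le Kt/2$, and none of the intervals $(0,s_i]$, $(t-s_i,t]$ is bad.

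On this set put $\rho_i=\cN(0,s_i]/s_i$. If $\rho_i\le K$, then $|\rho_{i+1}-\rho_i|\le2s_i^{\vartheta-1}$. By induction, $\rho_i\le K$ and $|\rho_i-\rho_0|\le Cs_i^{\vartheta-1}$ for all these $i$. It follows that
\[
|\cN(0,s]-\rho_0s|\le Cs^\vartheta\quad\text{for }s_*\le s\le t,\qquad\cN(0,s_*]\le2Ks_*.
\]
The same bounds hold for $\cN(t-s,t]$, with the same $\rho_0$. This proves \eqref{A2}.
\end{proof}

\subsection{A change of time}

Since $0<\sigma'<1/2$, the map
\[
\varphi(s):=s+\sigma(\min\{s,t-s\})
\]
is an increasing homeomorphism of $[0,t]$. Let $\Phi$ be the bijection of paths that keeps the jumps and moves each jump time $\tau_i$ to $\varphi(\tau_i)$. Thus $\tilde X=\Phi X$ satisfies $\tilde X_{\varphi(s)}=X_s$.

\begin{lemma}\label{change}
There is $c>0$ such that $\bV(\Phi A)\ge c\,\bQ(A)$ for every measurable $A\subset\cA$.
\end{lemma}

\begin{proof}
Given the sequence of jumps, the ordered jump times have constant density under $\bV$, because the weight $U(0,Y_t)$ does not depend on them. Therefore
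\[
\bV(\Phi A)=\int_A\prod_i\varphi'(\tau_i)\,d\bV.
\]
Let $n_\pm(s)=\cN(0,s]\pm\cN(t-s,t]$. As $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, almost every path satisfies
\[
\sum_i\ln\varphi'(\tau_i)\ge\int_0^{t/2}\sigma'\,dn_--\int_0^{t/2}(\sigma')^2\,dn_+.
\]
Integrating by parts and using \eqref{A2}, we bound the right side from below by
\[
-C-C\int_0^\infty\big[(1+s)^{\gamma+\vartheta-2}+(1+s)^{2\gamma-2}\big]ds.
\]
This is finite since $\gamma+\vartheta<1$ and $2\gamma<1$. Hence $\bV(\Phi A)\ge c\bV(A)\ge c\bQ(A)$.
\end{proof}

\begin{proposition}\label{low}
If \eqref{point} holds, then $u(t,x)\ge c$.
\end{proposition}

\begin{proof}
Let $X\in\cA$, $\tilde X=\Phi X$ and $\sigma_s=\sigma(\min\{s,t-s\})$. If $\sigma_s\ge\ell$, then $s\le t-\ell$, and \eqref{A1}, \eqref{back} and \eqref{uU} give
\[
u\big(t-\varphi(s),x+\tilde X_{\varphi(s)}\big)=u(t-s-\sigma_s,Y_s)\le Ce^{-\kappa\sigma_s}.
\]
If $\sigma_s<\ell$, this bound is trivial. Since $\varphi'\le3/2$ and $\gamma p>1$,
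\[
\int_0^tk_f\big(u(t-r,x+\tilde X_r)\big)dr\le C\int_0^\infty(1+s)^{-\gamma p}ds<\infty.
\]
By \eqref{FK} and Lemmas \ref{typ} and \ref{change}, we conclude that $u(t,x)\ge c\bV(\Phi\cA)\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Take $\eta=\eta_0/(4e)$, and let $t_0$ and $c$ be as in Proposition \ref{low}. Let $H$ be given by Lemma \ref{growth}(b) for the level $\min\{c,e^{-t_0}\eta\}$ and the given $\epsilon$.

Suppose $v(t,x)\ge C(1+t)$ with $C$ large. Since $v\le e^t$, we have $t\ge2H$, and \eqref{poi} gives
\[
v(t,x)\le e^{(2K+1)H}v(t-H,x)+e^{-t}.
\]
So $v(t-H,x)\ge t+2$ if $C$ is large enough, and Corollary \ref{cor} yields $U(t-H,x)\ge\eta$.

Let $t'\le t-H$ be the first time at which $U(t',x)\ge\eta$. If $t'\ge t_0$, then $U(t',x)=\eta$, and $u(t',x)\ge c$ by Proposition \ref{low}. If $t'<t_0$, then $u(t',x)\ge e^{-t'}v(t',x)\ge e^{-t_0}\eta$. In both cases $u(t,x)\ge1-\epsilon$, by the choice of $H$. \hfill$\Box$

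\section{Location of the front}

In this section we assume {\bf(U2)} and prove Theorem \ref{th2}. By \eqref{pos},
\begin{equation}\label{edge}
v(1,\cdot)\ge c\quad\text{on }B_1(z)\text{ whenever }u_0(z)>0.
\end{equation}
Let
\[
\pi(s,y):=e^s\,\PP(|X_s-y|<1).
\]
As $J$ is even, this is the linear solution with initial function $\one_{B_1}$. By Lemma \ref{growth}, after decreasing $\kappa$ if necessary, and by \eqref{edge},
\begin{gather}
\pi(s+h,y)\ge ce^{\kappa h}\pi(s,y)\quad\text{for }s,h\ge0,\label{pi1}\\
v(s+1,z)\ge c\,\pi(s,y)\quad\text{if }u_0(z+y)>0.\label{pi2}
\end{gather}

\subsection{Kernels satisfying {\bf(T1)}}

We will wrap the time interval $[0,t]$ into a circle, and show that the starting time of a path in a large subset of $\Phi\cA$ can be recovered up to a bounded error. The rotations of these paths then contribute a mass of order $t$ to $v$.

\begin{lemma}\label{conf}
Suppose {\bf(T1)} holds, and let $D_n=\{y:\pi(n+\sigma(n)/2,y)\ge1\}$. Then
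\[
\sum_{n\ge1}e^n\,\PP\big(X_s\notin D_n\text{ for some }s\in[n-1,n]\big)<\infty.
\]
\end{lemma}

\begin{proof}
After its first visit to $\R^N\setminus D_n$ during $[n-1,n]$, the walk makes no further jump up to time $n$ with probability at least $e^{-d}$. So it suffices to sum $e^n\PP(X_n\notin D_n)$.

Fix $\gamma'\in(1/q,\gamma)$ and let $R_n=\exp(n^{\gamma'})$. By \eqref{poi} and {\bf(T1)},
\[
\PP(|X_n|\ge R_n)\le e^{-2n}+dn\int_{|y|\ge R_n/(Kn)}J\le Ce^{-2n}.
\]
The set $B_{R_n}\setminus D_n$ can be covered by $CR_n^N$ unit balls centred in it. By \eqref{pi1}, each centre $y$ satisfies $\pi(n,y)\le Ce^{-\kappa\sigma(n)/2}$. Hence
\[
e^n\PP(X_n\notin D_n)\le Ce^{-n}+C\exp\big(Nn^{\gamma'}-\kappa\sigma(n)/2\big),
\]
which is summable.
\end{proof}

\begin{proposition}\label{up}
If {\bf(T1)} and \eqref{point} hold, with $t_0$ large, then $v(t,x)\ge ct$.
\end{proposition}

\begin{proof}
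Let $\cA'$ consist of the paths in $\cA$ with $u_0(Y_t)>0$ and $X_s\in D_{\lceil s\rceil}$ for $n_0\le s\le t/2$. By \eqref{stop}, an event determined by time $n\le t$ has $\bQ$-mass at most $e^n$ times its probability. So by Lemmas \ref{typ} and \ref{conf} we can fix $n_0$ such that $\bQ(\cA')\ge\eta/4$. Lemma \ref{change} then gives $\bV(\Phi\cA')\ge c$.

{\bf Step 1.} We find a constant $r_0$ such that every $\tilde X=\Phi X$ with $X\in\cA'$ satisfies
\begin{equation}\label{win}
\pi(r,\tilde X_r)>1>\pi(r,\tilde X_t-\tilde X_{t-r})\qquad\text{for }r_0\le r\le t/3.
\end{equation}

For the first inequality, write $r=s+\sigma(s)$ and $n=\lceil s\rceil$. Then $r/2\le s\le r$, and $\tilde X_r=X_s\in D_n$ if $r_0\ge2n_0$. Since $r-n-\sigma(n)/2\to\infty$ as $r\to\infty$, \eqref{pi1} gives $\pi(r,\tilde X_r)>1$ when $r_0$ is large.

For the second, write instead $r=s-\sigma(s)$. Then $r\le s\le t/2$, as $t_0$ is large, and $\varphi(t-s)=t-r$. Put $z=Y_{t-s}$ and
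\[
y=\tilde X_t-\tilde X_{t-r}=X_t-X_{t-s}.
\]
By \eqref{A1}, $U(s-\ell,z)<\eta_0$, so $v(s-\ell,z)\le Cs$ by Corollary \ref{cor}. Since $u_0(z+y)>0$, \eqref{pi2} gives $\pi(s-\ell-1,y)\le Cs$. By \eqref{pi1}, $\pi(r,y)\le Cse^{-\kappa\sigma(s)}<1$ when $r_0$ is large.

{\bf Step 2.} We rotate the jump times.

For $\theta\in\R/t\mathbb Z$, let $\mathcal R_\theta$ subtract $\theta$ from all jump times, modulo $t$. This preserves $\PP$ and $X_t$, and hence $\bV$.

Fix a path $X$, and suppose that $\mathcal R_\theta X$ and $\mathcal R_{\theta+r}X$ both lie in $\Phi\cA'$, with $r\in[r_0,t/3]$. Let $y$ be the sum of the jumps of $X$ in the arc $(\theta,\theta+r]$. The first inequality of \eqref{win}, for $\mathcal R_\theta X$, says that $\pi(r,y)>1$. The second, for $\mathcal R_{\theta+r}X$, says that $\pi(r,y)<1$. This is impossible.

So the set $\{\theta:\mathcal R_\theta X\in\Phi\cA'\}$ meets each arc of length $t/3$ in a set of diameter at most $r_0$. Its measure is therefore at most $3r_0$. By Fubini's theorem,
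\[
ct\le t\,\bV(\Phi\cA')=\int\big|\{\theta:\mathcal R_\theta X\in\Phi\cA'\}\big|\,\bV(dX)\le3r_0\eta_0v(t,x).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2} under (T1)}]
Suppose $u(t,x)>\epsilon$, and put $\eta=\eta_0\epsilon$. By \eqref{uU}, there is a first time $t'\le t$ at which $U(t',x)\ge\eta$. If $t'\ge t_0$, then $\hat v(t',x)\ge c$ by Proposition \ref{up}. If $t'<t_0$, the same follows from $v\ge U$. By \eqref{ratio}, $\hat v(t,x)\ge c$, as required.
\end{proof}

\subsection{Kernels satisfying {\bf(T2)}}

Here an explicit upper solution is available, of the kind used in \cite{BGHP,Hu}.

\begin{lemma}\label{heavy}
Suppose {\bf(T2)} holds, and let $S=j*u_0$. Then
\[
u(t,x)\le Ce^tS(x)\quad\text{for }t\ge0,\qquad\hat v(t,x)\ge c\min\{1,e^tS(x)\}\quad\text{for }t\ge2.
\]
\end{lemma}

\begin{proof}
By {\bf(T2)}, $G(r)=r^{o(1)}$ and $G'(r)\le r^{-1+o(1)}$. Fix $\theta\in(0,1)$ with $\int|y|^\theta j(y)^{1-\theta}dy<\infty$. For large $r$ we have $rG'\le\theta G$, so $G(r)/r$ is nonincreasing. Hence $G(r+b)-G(r)\le\theta G(b)$ for $r\ge b\gg1$, and
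\begin{equation}\label{jj}
j(y)j(z)\le j(y+z)j(y)^{1-\theta}\qquad\text{for }|z|\ge|y|\gg1.
\end{equation}

{\bf Step 1.} The solution $u^B$ of \eqref{eq} with initial function $\one_{B_1}$ satisfies $u^B\le Ce^tj$.

For $t\ge t_1\gg1$, let
\[
W(t,x)=\exp(t+\Lambda/t_1-\Lambda/t)\,j(x),\qquad\bar u=\min\{1,W\},
\]
with $\Lambda>0$ to be chosen. At a point where $W<1$ we have $t<G(|x|)$, so $\rho:=t^{2/\theta}\le|x|^{o(1)}$. We split $\int J(y)\bar u(t,x-y)dy$ into three parts.
\begin{itemize}
\item The part $|y|\le\rho$ is at most $W\exp(\rho|x|^{-1/2})\le(1+t^{-2})W$.
\item The part $|x-y|\le\rho$ is at most $C\rho^Nj(x)\le t^{-2}W$.
\item By \eqref{jj}, the rest is at most $CW\int_{|y|>\rho}j^{1-\theta}\le Ct^{-2}W$.
\end{itemize}
These constants do not depend on $\Lambda$. Since $W_t=(1+\Lambda t^{-2})W$ and $f(u)\le u$, the function $\bar u$ is an upper solution when $\Lambda$ is large. As $\bar u(t_1,\cdot)=1$ on $B_1$, we get $u^B(t,\cdot)\le\bar u(t+t_1,\cdot)\le Ce^tj$.

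{\bf Step 2.} We show that $\pi(t,x)\ge c(1+t)\min\{1,e^tj(x)\}$ for $t\ge1$.

Let $r=|x|$ be large and $1\le t\le G(r)$. The sum $X'$ of the jumps of length at most $\sqrt r$ satisfies $\E|X'|\le dt\sqrt r=o(r^{3/4})$. Moreover $t\int_{|y|>\sqrt r}J=o(1)$, and $J\approx j(x)$ on $B_{2r^{3/4}}(x)$. The paths with exactly one jump longer than $\sqrt r$ therefore give $\pi(t,x)\ge cte^tj(x)$. For $t>G(r)$ we apply \eqref{pi1} from time $G(r)$. For bounded $|x|$ we apply it from time $1$, using \eqref{pos}.

{\bf Step 3.} General initial functions.

Let $\{x_i\}$ be a maximal $1$-separated subset of $\{u_0>0\}$. By \eqref{edge},
\[
u_0\le\sum_i\one_{B_1(x_i)}\le Cv(1,\cdot).
\]
By {\bf(U2)} and the boundedness of $G'$, we have $S(x)\approx\sum_ij(x-x_i)$. As $f(u)/u$ is nonincreasing, $f$ is subadditive, so $\min\{1,\sum_iu^B(t,x-x_i)\}$ is an upper solution. Step 1 now gives the bound on $u$. Finally $v(t,x)\ge c\sum_i\pi(t-1,x-x_i)$, and Step 2 gives the bound on $\hat v$.
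\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2} under (T2)}]
Lemma \ref{heavy} and $u\le1$ give $u\le C\hat v$ for $t\ge2$. For $t\le2$ we have $u\le v\le3\hat v$.
\end{proof}

\section{Rate of accelerated spreading and logarithmic shift}

\subsection{Proof of Theorem \ref{th3}}

Part (i) follows from Lemma \ref{heavy}, \eqref{ratio} and Theorem \ref{th1}. In parts (ii) and (iii), condition {\bf(T1)} holds. By \eqref{ratio} and Theorems \ref{th1} and \ref{th2}, it is enough to check that
\begin{equation}\label{goal}
v(T(x),x)\approx T(x).
\end{equation}
We use the formula $v(t,x)=e^t\,\E u_0(x-X_t)$.

\medskip
\noindent{\bf Proof of (ii).} Let $r=|x|\gg1$, $\lambda=\alpha r^{\alpha-1}$ and $r^\alpha/2\le t\le r^\alpha$. We prove that
\begin{equation}\label{str}
\E u_0(x-X_t)\approx t\exp\big(-r^\alpha+tdm_2\lambda^2/2\big).
\end{equation}
Since $r^\alpha\lambda^4\le1$, this implies \eqref{goal}.

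Fix $\theta>0$ with $\theta^{1-\alpha}\le1/10$, and call a jump \emph{long} if its length exceeds $\theta r$. Let $X'$ be the sum of the other jumps, and put $\zeta=X'\cdot x/r$. If $|b|\le5r^{\alpha-1}$, then $|b||y|\le|y|^\alpha/2$ for $|y|\le\theta r$. Since $J$ is even and $tb^4=O(1)$, Taylor expansion gives
\begin{equation}\label{mgf}
\ln\E e^{b\zeta}=tdm_2b^2/2+O(1)\qquad\text{for }|b|\le5r^{\alpha-1}.
\end{equation}

{\bf Step 1.} Reduction to one long jump.

If $u_0(x-X_t)>0$, the long jumps $\xi_i$ satisfy $\sum|\xi_i|+\zeta\ge r-O(1)$. Put
\[
\Xi=\sum|\xi_i|^\alpha+2r^{\alpha-1}\max\{\zeta,0\}.
\]
If $\zeta>r/2$, then $\Xi\ge(3/2-o(1))r^\alpha$. If there are at least two long jumps, concavity gives $\Xi\ge(1+(2-2^\alpha)\theta^\alpha-o(1))r^\alpha$. On the other hand, for each fixed $\epsilon\in(0,1)$, \eqref{mgf} and the tail of $J$ give $\E e^{(1-\epsilon)\Xi}\le e^{o(r^\alpha)}$. By Markov's inequality these two cases contribute at most $e^{-(1+c)r^\alpha}$, which is negligible.

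In the remaining case there is exactly one long jump and $\zeta\le r/2$. Integrating over that jump, we find a contribution comparable to
\[
t\,\E\big[e^{-|x-X'|^\alpha};\,\zeta\le r/2\big].
\]
Let $\hat\PP$ be the probability with density proportional to $e^{\lambda\zeta}$. By \eqref{mgf}, it remains to show that
\[
\hat\E[e^\Delta;\,\zeta\le r/2]\approx1,\qquad\text{where }\Delta:=r^\alpha-\lambda\zeta-|x-X'|^\alpha.
\]

{\bf Step 2.} Estimates of $\Delta$.

Concavity of $s\mapsto s^{\alpha/2}$ gives $\Delta\ge-r^{\alpha-2}|X'|^2$. Since $\alpha\le4/5$,
\[
\hat\E|X'|^2\le C(t+t^2\lambda^2)\le Cr^{2-\alpha}.
\]
The lower bound follows from Markov's inequality.

For the upper bound, put $\Theta=r^{\alpha/2-1}|\zeta|$ and $A=r^{\alpha/2}$. We have $|x-X'|\ge r-\zeta$, and $(1-s)^\alpha\ge1-\alpha s-\min\{s^2,|s|\}$ for $s\le1/2$. Hence $\Delta\le\Theta\min\{\Theta,A\}$ when $\zeta\le r/2$. By \eqref{mgf} and $t\lambda r^{\alpha/2-1}\le1$,
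\[
\ln\hat\E e^{b\Theta}\le C(1+b)+o(1)b^2\qquad\text{for }0\le b\le4A.
\]
Taking $b=4\min\{z,A\}$, we get $\hat\PP(\Theta\ge z)\le Ce^{-2z\min\{z,A\}}$ for all $z\ge0$. So $\hat\E e^{\Theta\min\{\Theta,A\}}\le C$, and \eqref{str} follows.

\medskip
\noindent{\bf Proof of (iii).} Under the probability with density proportional to $e^{\lambda\cdot X_t}$, the walk has mean $tc_*$, is nonlattice, and has finite nondegenerate covariance. By the local limit theorem \cite{St}, such a walk lies in a ball of fixed radius, centred within $O(\sqrt t)$ of its mean, with probability $\approx t^{-N/2}$. Since $u_0$ has compact support and $P_1u_0\ge c\one_{B_1}$, undoing the change of measure gives
\[
v(t,rc_*)\approx t^{-N/2}e^{(\lambda\cdot c_*)(t-r)}\qquad\text{for }|t-r|\le\sqrt r.
\]
This implies \eqref{goal}. \hfill$\Box$

\subsection{Proof of Theorem \ref{th4}}

For $n\ge0$ let $t_n=4^n$ and $L_n=e^{t_n}$, and let $\rho_n$ be the uniform density on $[-L_n,L_n]$. Define
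\[
J=\sum_{n\ge0}\epsilon_n\rho_n,\qquad\epsilon_n=\frac1{t_n^2\psi(L_n)}\ \ (n\ge1),\qquad\epsilon_0=1-\sum_{n\ge1}\epsilon_n.
\]
This kernel satisfies {\bf(J)}, is nonincreasing in $|x|$, and has $\int\psi(|x|)J(x)dx<\infty$. Moreover $\epsilon_n=L_n^{-o(1)}$ and $t_n\sum_{i\ge n}\epsilon_i\to0$. We say that a jump drawn from $\rho_i$ has type $i$.

Fix an integer $k\ge2$ and put $x_n=(k-1/2)L_n$. Let $b_k>0$ be the density at $k-1/2$ of the sum of $k$ independent uniform variables on $[-1,1]$. All limits below are taken as $n\to\infty$.

{\bf Step 1.} We estimate $v$.

Up to time $2t_n$, the jumps of type less than $n$ have total length at most $\sqrt{L_n}$, except with probability $O(L_n^{-2})$. Paths with a jump of type greater than $n$ have probability $o(1)$, and contribute at most $L_{n+1}^{-1}=L_n^{-4}$ to $P_tu_0$. The other paths need at least $k$ jumps of type $n$ to join $x_n$ to $[-1,1]$, and those with more than $k$ contribute $O((\epsilon_nt_n)^{k+1}/L_n)$. Therefore
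\begin{equation}\label{exv}
v(t,x_n)=(2+o(1))\,e^{t-t_n}\,b_k\frac{(\epsilon_nt)^k}{k!}\qquad\text{for }t_n\le t\le2t_n.
\end{equation}

{\bf Step 2.} We estimate $u$.

We have $u(1,\cdot)\ge w:=e^{-1}\epsilon_n\rho_n*u_0$, and $w\le\epsilon_n/L_n$. So $e^sP_sw\le1/2$ for $s\le t_n$, and this function solves the nonlinear equation. Counting the paths with $k-1$ jumps of type $n$, and using $2e^{-2}>1/4$, we obtain for large $n$
\[
u(t_n,y)\ge e^{t_n-1}P_{t_n-1}w(y)\ge\delta_n:=\frac{b_k\epsilon_n^kt_n^{k-1}}{4(k-1)!}\qquad\text{for }|y-x_n|\le\sqrt{L_n}.
\]
Let $h_n=-\ln(2\delta_n)$, which is positive and $o(t_n)$. The linear solution starting from $\delta_n\one_{\{|y-x_n|\le\sqrt{L_n}\}}$ does not exceed $1/2$ up to time $h_n$. Hence
\[
u(t_n+h_n,x_n)\ge\tfrac12\,\PP\big(|X_{h_n}|\le\sqrt{L_n}\big)=\tfrac12-o(1).
\]
But \eqref{exv} gives $v(t_n+h_n,x_n)=(4+o(1))t_n/k$. Since $k$ is arbitrary, the theorem follows. \hfill$\Box$

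\end{document}
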